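\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\ind}[2]{\mathsf{ind}_{#1}(#2)}

\begin{document}
\title{Determinant Codes from Symmetric Polynomials:\\
A Short Proof of Helper-Independent Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Determinant codes attain every corner point of the storage-bandwidth
trade-off of an $(n,k=d,d)$ distributed storage system. Elyasi and Mohajer
showed that they do so with repair data that are independent of the choice of
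helpers. Earlier proofs manipulate signed parity equations, in coordinates or
in an exterior algebra, and bound the bandwidth by a rank computation. We give
a proof that needs only Lagrange interpolation in one variable. The file is an
arbitrary list of $m$ symmetric polynomials in $m+1$ variables. A node fixes
one variable, and a helper fixes a second. The same description yields the
known bandwidths for multiple failures.
\end{abstract}

\section{Introduction}

A distributed storage system has to survive the loss of individual nodes, and
it has to rebuild them without moving much data. An $(n,k,d)$ regenerating
code with parameters $(\alpha,\beta,F)$ spreads a file of $F$ symbols over $n$
nodes, with $\alpha$ symbols on each. Any $k$ nodes must determine the file,
and any $d$ surviving nodes must be able to rebuild a lost one by sending
$\beta$ symbols apiece. The repair is \emph{exact} if it restores the very
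symbols that were lost.

Dimakis et al.~\cite{dimakis} found the trade-off between $\alpha$ and $\beta$
when exactness is not required. For exact repair with $k=d$, its two ends are
attained by Reed--Solomon codes and by product-matrix codes~\cite{pm}. Layered
codes~\cite{layered} give intermediate points when $n=d+1$. These points are
optimal among linear codes~\cite{emt,pk,duursma}, and Tian~\cite{tian} has
recently shown that they are optimal among all codes.

\subsection{Determinant Codes and Their Repair}

Elyasi and Mohajer~\cite{em16} introduced determinant codes, which reach the
same points for every $n>d$. In~\cite{em19} they gave a repair scheme in which
a helper need not know who the other helpers are. Their message matrix is
constrained by signed parity equations. One calculation with these signs
proves that the repair is correct, and another bounds the rank of the repair
data. Cascade codes~\cite{cascade} use the construction as a building block
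for $k<d$. Duursma, Li and Wang~\cite{moulin} obtained the parameters of
cascade codes by multilinear algebra, and the case $k=d$ of their argument is
the simplest earlier proof that we know. It absorbs the signs into exterior
products. It still defines the file by parity checks, derives repair from an
identity for coboundary operators, and computes the bandwidth as the dimension
of an image.

The proof given here has no parity checks, no signs to track and no rank
computation. The three parameters are the dimensions of three spaces of
symmetric polynomials, and a single Lagrange formula gives both data recovery
and repair.

Symmetric polynomials have been used in this way before. Giving each user a
symmetric polynomial with one variable fixed is the key distribution scheme of
Blundo et al.~\cite{blundo}, and product-matrix codes have a description by
bivariate symmetric polynomials~\cite{dw,pb}. The closest constructions are the
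minimum-storage codes of Duursma and Wang~\cite{dw}, written in polynomial form
by Wang et al.~\cite{wang}. There the file consists of $t$ symmetric
polynomials in $t$ variables, a node fixes one variable in a linear combination
of them, and a helper fixes another. We borrow this template, together with the
use of symmetry to separate the polynomials during data recovery. In those
codes, repair is a multivariate interpolation problem whose determinant must be
shown not to vanish, which is the main difficulty in~\cite{wang}. Our
observation is that one should take \emph{one polynomial fewer than there are
variables}, and combine them with consecutive powers of the evaluation point.
Repair then splits into two univariate interpolations, and the parameters are
exactly those of determinant codes.

\subsection{Repair of Multiple Failures}

It is also shown in~\cite{em19} that the data a helper sends to several failed
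nodes overlap, and that a repair center saves more by using rebuilt nodes as
helpers. The first result is extended to $k<d$ in~\cite{moulin}. In polynomial
form, the overlap is measured by counting the multiples of one polynomial. For
the second result we reuse the repair schedule of~\cite{em19}.

Section~\ref{sec:main} states the results, and Section~\ref{sec:code} defines
the code. Section~\ref{sec:example} works through an example. The proofs are in
Section~\ref{sec:proofs}, with centralized repair in Section~\ref{sec:central}.
Section~\ref{sec:matrix} identifies the code with that of~\cite{em19} and
covers all the encoder matrices allowed there.

\section{Main Result}\label{sec:main}

\emph{Notation:} Throughout, $1\le m\le d<n$, and $\FF$ is a field with at
least $n$ elements. The integer $m$ is called the \emph{mode}. We write
$[t]=\{1,\dots,t\}$, and we set $\binom ab=0$ whenever $a<b$, including for
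negative $a$. The letters $u,y,z,x_0,\dots,x_m$ are indeterminates. We put
$\bx=(x_1,\dots,x_m)$, and $\bx_{-j}$ is this list with $x_j$ removed.

\begin{defi}
A repair scheme is \emph{helper-independent} if the message from a helper $h$
to a failed node $f$ is a function of $f$ and the content of $h$ alone.
\end{defi}

The next three theorems are Theorems 1--3 of~\cite{em19}. Our contribution is
their proof, which uses no result from that paper.

\begin{thm}\label{thm:main}
For every mode $m$, the code of Section~\ref{sec:code} is a linear
$(n,k=d,d)$ regenerating code over $\FF$ with helper-independent exact repair
and parameters
\[
(\alpha,\beta,F)=\left(\binom dm,\ \binom{d-1}{m-1},\ m\binom{d+1}{m+1}\right).
\]
\end{thm}

\begin{thm}\label{thm:multi}
In the same code, any $e\le n-d$ failed nodes can be repaired exactly by any
$d$ surviving nodes, each of which sends
\[
\beta_e=\binom dm-\binom{d-e}{m}
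\]
symbols.
\end{thm}

\begin{thm}\label{thm:central}
Suppose that $d$ independent copies of the code are stored side by side. A
repair center can rebuild any $e\le n-d$ failed nodes from any $d$ surviving
nodes by downloading $d\bar\beta_e$ symbols from each, where the bandwidth per
copy is
\[
\bar\beta_e=\frac md\left[\binom{d+1}{m+1}-\binom{d-e+1}{m+1}\right].
\]
\end{thm}

In~\cite{em19} these statements are made for a code in matrix form, with an
arbitrary maximum-distance-separable (MDS) encoder matrix. The last theorem
shows that nothing is lost by our change of description. It is not used in the
proofs of the first three.

\begin{thm}\label{thm:matrix}
Up to a change of basis in the file and in the nodes, the code of
Section~\ref{sec:code} is the determinant code of~\cite{em19} with a
Vandermonde encoder matrix. Moreover,
Theorems~\ref{thm:main}--\ref{thm:central} hold for the determinant code with
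any MDS encoder matrix.
\end{thm}

\section{Construction of the $(n,k=d,d)$ Codes}\label{sec:code}

\subsection{Code Construction}

Let $\cS_t$ be the space of symmetric polynomials over $\FF$ in $t$ variables
that have degree at most $d-m$ in each variable, with $\cS_0=\FF$. Such a
polynomial has one free coefficient for each multiset of $t$ exponents from
$\{0,\dots,d-m\}$. Hence $\dim\cS_t=\binom{d-m+t}{t}$, and
\begin{equation}\label{eq:dims}
\dim\cS_{m-1}=\beta,\qquad \dim\cS_m=\alpha,\qquad m\dim\cS_{m+1}=F.
\end{equation}

\underline{\textbf{Message Polynomial:}} The $F$ file symbols are the free
coefficients of $m$ polynomials $Q_0,\dots,Q_{m-1}\in\cS_{m+1}$. We collect
them in
\[
Q(y;x_0,\dots,x_m)=\sum_{s=0}^{m-1}y^s\,Q_s(x_0,\dots,x_m).
\]

\underline{\textbf{Node Content:}} Fix distinct $a_1,\dots,a_n\in\FF$. Node $i$
stores
\[
W_i(\bx)=Q(a_i;a_i,\bx).
\]
This polynomial lies in $\cS_m$, so it occupies $\alpha$ symbols.

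\begin{prop}\label{prop:recover}
The contents of any $d$ nodes determine $Q$.
\end{prop}

\subsection{Exact Repair of a Single Failure}

When node $f$ fails, helper $h$ sends
\begin{equation}\label{eq:message}
W_h(a_f,x_2,\dots,x_m).
\end{equation}
This polynomial lies in $\cS_{m-1}$, so it occupies $\beta$ symbols. It depends
only on $W_h$ and $f$.

\begin{prop}\label{prop:repair}
The messages~\eqref{eq:message} of any $d$ helpers determine $W_f$.
\end{prop}

Theorem~\ref{thm:main} follows from~\eqref{eq:dims} and
Propositions~\ref{prop:recover} and~\ref{prop:repair}.

\subsection{Exact Repair of Multiple Failures}

When a set $\cE$ of $e$ nodes fails, helper $h$ must convey
$\rho_\cE(W_h)$, where $\rho_\cE$ is the linear map on $\cS_m$ given by
\[
\rho_\cE(P)=\bigl(P(a_f,x_2,\dots,x_m)\bigr)_{f\in\cE}.
\]

\begin{prop}\label{prop:rank}
The rank of $\rho_\cE$ is at most $\beta_e$.
\end{prop}

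The helper sends the coordinates of $\rho_\cE(W_h)$ in a fixed basis of the
image of $\rho_\cE$. Each failed node is then rebuilt by
Proposition~\ref{prop:repair}, which gives Theorem~\ref{thm:multi}.

\section{An Illustrative Example with $k=d=4$}\label{sec:example}

Take $d=4$ and $m=2$. The file is a pair $Q_0,Q_1$ of symmetric polynomials in
three variables, of degree at most $2$ in each. Each has $10$ free
coefficients, so $F=20$. Node $i$ stores
\[
W_i(x_1,x_2)=Q_0(a_i,x_1,x_2)+a_iQ_1(a_i,x_1,x_2),
\]
which has $\alpha=6$ free coefficients.

\subsection{One Failed Node}

Helper $h$ sends the $\beta=3$ coefficients of the quadratic $W_h(a_f,x)$. This
quadratic is the value at $z=a_h$ of
\[
R(z;x)=Q_0(z,a_f,x)+zQ_1(z,a_f,x).
\]
Since $R$ has degree at most $3$ in $z$, four helpers determine it. By
symmetry, $R(x_1;x_2)$ and $R(x_2;x_1)$ are the values at $y=x_1$ and $y=x_2$
of the line
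\[
y\longmapsto Q_0(a_f,x_1,x_2)+yQ_1(a_f,x_1,x_2).
\]
The lost content is the value of this line at $y=a_f$, namely
\[
W_f(x_1,x_2)=\frac{(a_f-x_2)R(x_1;x_2)-(a_f-x_1)R(x_2;x_1)}{x_1-x_2}.
\]

\subsection{Two Failed Nodes}

If nodes $f$ and $g$ fail, helper $h$ must convey the two quadratics
$W_h(a_f,x)$ and $W_h(a_g,x)$. They satisfy the relation
$W_h(a_f,a_g)=W_h(a_g,a_f)$, so $\beta_2=5$ symbols suffice.

\section{Proofs of the Code Properties}\label{sec:proofs}

Put $D(z;\bx)=Q(z;z,\bx)$, so that $W_i(\bx)=D(a_i;\bx)$. We need two facts.
The first is
\begin{equation}\label{eq:degree}
\deg_zD\le(m-1)+(d-m)=d-1.
\end{equation}
For the second, symmetry gives $Q(x_j;x_0,\bx)=D(x_j;x_0,\bx_{-j})$ for every
$j\in[m]$. These are $m$ values of a polynomial of degree less than $m$ in $y$,
taken at distinct elements $x_1,\dots,x_m$ of the field $\FF(x_0,\dots,x_m)$.
Lagrange interpolation therefore gives
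\begin{equation}\label{eq:lagrange}
Q(y;x_0,\bx)=\sum_{j=1}^m D(x_j;x_0,\bx_{-j})
\prod_{l\in[m]\setminus\{j\}}\frac{y-x_l}{x_j-x_l}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:recover}]
The $d$ nodes hold the values of $D(z;\bx)$ at $d$ distinct points $z=a_i$.
These determine $D$ by~\eqref{eq:degree}, and $D$ determines $Q$
by~\eqref{eq:lagrange}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
The $d$ messages are the values of $D(z;a_f,x_2,\dots,x_m)$ at $d$ distinct
points $z=a_h$. They determine this polynomial by~\eqref{eq:degree}. Renaming
its variables gives $D(x_j;a_f,\bx_{-j})$ for every $j\in[m]$. Now
set $y=x_0=a_f$ in~\eqref{eq:lagrange}. The right side is known, and the left
side is $W_f(\bx)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
If $e>d-m$, then $\beta_e=\dim\cS_m$ and there is nothing to prove. Otherwise,
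the kernel of $\rho_\cE$ contains
\[
P(\bx)\prod_{j\in[m]}\prod_{f\in\cE}(x_j-a_f)
\]
for every symmetric $P$ of degree at most $d-m-e$ in each variable. These
polynomials form a space of dimension $\binom{d-e}{m}$.
\end{proof}

\begin{remark}
The layers of~\cite{layered} can be seen in this code. Given $m+1$ nodes, let
each evaluate its polynomial at the points of the other $m$. By symmetry, the
results form a codeword of an $[m+1,m]$ Reed--Solomon code, so they satisfy a
single parity check. The check is a consequence of $\deg_yQ<m$ and never has to
be imposed.
\end{remark}

\section{Centralized Repair of Multiple Failures}\label{sec:central}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
We use the schedule of~\cite{em19}. Let $f_1,\dots,f_e$ be the failed nodes and
$h_1,\dots,h_d$ the helpers, and consider one copy of the code. The center
rebuilds the failed nodes in order. For $i\le d$ it rebuilds $f_i$ from
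$f_1,\dots,f_{i-1},h_i,\dots,h_d$, and for $i>d$ it uses $f_1,\dots,f_d$.
Messages from rebuilt nodes are computed at the center and cost nothing. Thus
$h_j$ serves only $f_1,\dots,f_{\min(j,e)}$, and by
Proposition~\ref{prop:rank} it is enough to download a total of
\[
T_e=\sum_{j=1}^d\beta_{\min(j,e)}
\]
symbols. We have $T_0=0$, and for $1\le e\le d$,
\[
T_e-T_{e-1}=(d-e+1)(\beta_e-\beta_{e-1})
=(d-e+1)\binom{d-e}{m-1}=m\binom{d-e+1}{m}.
\]
By Pascal's rule, this equals $d\bar\beta_e-d\bar\beta_{e-1}$. Since
$\bar\beta_0=0$, it follows that $T_e=d\bar\beta_e$ for $e\le d$. Both sides
are constant for $e\ge d$, so the equality holds for all $e$.

Finally, shift the order of the helpers cyclically from each copy to the next.
Every helper then takes each of the $d$ positions once, and so sends $T_e$
symbols in all.
\end{proof}

\section{The Matrix Form and General Encoders}\label{sec:matrix}

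We recall the code of~\cite{em19}. Its message matrix $\bD$ has rows indexed by
$i\in[d]$ and columns indexed by the $m$-subsets $\cI$ of $[d]$. The entries
are arbitrary subject to
\begin{equation}\label{eq:parity}
\sum_{i\in\cK}(-1)^{\ind{\cK}{i}}\,\bD_{i,\cK\setminus\{i\}}=0
\qquad\text{for all }\cK\subseteq[d]\text{ with }|\cK|=m+1,
\end{equation}
where $\ind{\cK}{i}$ is the position of $i$ in $\cK$ in increasing order.
Different equations involve disjoint sets of entries, so the message matrices
form a space of dimension $d\binom dm-\binom{d}{m+1}=F$. The encoder
$\bPsi=(\psi_{i,j})$ is an $n\times d$ matrix in which any $d$ rows are
linearly independent. Node $i$ stores the $i$-th row of $\bPsi\bD$.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
\textbf{Step 1 (A basis of $\cS_m$):}
Let $\Delta(\bx)=\prod_{j<l}(x_l-x_j)$. If $p_1,\dots,p_m$ are univariate
polynomials of degree less than $d$, then
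\begin{equation}\label{eq:alternant}
\det\bigl(p_s(x_l)\bigr)_{l,s\in[m]}\big/\Delta(\bx)\in\cS_m.
\end{equation}
Indeed, the determinant vanishes when two variables coincide, so $\Delta$
divides it. Both change sign under a transposition, and the quotient has degree
at most $(d-1)-(m-1)$ in each variable. Moreover, the determinants built from
different subsets of a linearly independent list of polynomials, all subsets
being of the same size, are linearly independent. This is because they involve
disjoint sets of the independent products $p_{i_1}(x_1)p_{i_2}(x_2)\cdots$.

For $\cI\subseteq[d]$, let $A_\cI$ be the determinant, in $|\cI|$ variables,
built from the monomials $z^{i-1}$, $i\in\cI$, in increasing order. The
$\binom dm$ quotients $s_\cI=A_\cI/\Delta$ with $|\cI|=m$ are then a basis of
$\cS_m$. They are the classical Schur polynomials~\cite[Sec.~I.3]{macdonald}.

\textbf{Step 2 (The message matrix):}
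Define $\bD$ by
\[
D(z;\bx)=\sum_{i,\cI}\bD_{i,\cI}\,z^{i-1}s_\cI(\bx).
\]
Since $\deg_yQ<m$, the square matrix with rows
\[
\bigl(Q(x_l;x_0,\bx),\,1,\,x_l,\,\dots,\,x_l^{m-1}\bigr),\qquad 0\le l\le m,
\]
is singular. Let $\hat{\bx}_l$ be the list $(x_0,\dots,x_m)$ without $x_l$.
Expansion along the first column gives
\begin{align*}
0&=\sum_{l=0}^m(-1)^lD(x_l;\hat{\bx}_l)\,\Delta(\hat{\bx}_l)
=\sum_{i,\cI}\bD_{i,\cI}\sum_{l=0}^m(-1)^lx_l^{i-1}A_\cI(\hat{\bx}_l)\\
&=\sum_{|\cK|=m+1}\ \sum_{i\in\cK}(-1)^{\ind{\cK}{i}-1}\,
\bD_{i,\cK\setminus\{i\}}\,A_\cK(x_0,\dots,x_m).
\end{align*}
In the last step, the sum over $l$ is a determinant with first column
$(x_l^{i-1})_l$. It vanishes if $i\in\cI$, and otherwise we sort its columns.
The $A_\cK$ are independent, so~\eqref{eq:parity} holds. The linear map
$Q\mapsto\bD$ is injective by~\eqref{eq:lagrange}, and both spaces have
dimension $F$. It is therefore a bijection onto the message matrices.

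Let $\lambda_i$ be the linear functional on polynomials of degree less than $d$
defined by $\lambda_i(z^{j-1})=\psi_{i,j}$. We write $\lambda_i^z$ when it acts
on the variable $z$, with all other variables treated as scalars. The $i$-th
row of $\bPsi\bD$ lists the coordinates of
\[
W_i=\lambda_i^z\,D(z;\bx)
\]
in the basis $(s_\cI)$. If $\psi_{i,j}=a_i^{j-1}$, then $\lambda_i$ is
evaluation at $a_i$, which proves the first assertion.

\textbf{Step 3 (Recovery and repair for any encoder):}
By the MDS property, the values of any $d$ of the $\lambda_i$ determine a
polynomial of degree less than $d$. Hence any $d$ nodes determine $D$. For
repair, define a linear map on $\cS_m$ by
\[
\sigma_f(P)=\lambda_f^z\Bigl(P(z,x_2,\dots,x_m)\prod_{l=2}^m(z-x_l)\Bigr).
\]
The argument of $\lambda_f^z$ has degree less than $d$ in $z$, as required.
Helper $h$ conveys $\sigma_f(W_h)=\lambda_h^uR$, where
$R(u;x_2,\dots,x_m)=\sigma_f\bigl(D(u;\cdot)\bigr)$ has degree less than $d$ in
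$u$. Any $d$ helpers thus determine $R$. Setting $y=x_0=z$
in~\eqref{eq:lagrange} and applying $\lambda_f^z$ gives
\[
W_f=\sum_{j=1}^m\frac{R(x_j;\bx_{-j})}{\prod_{l\in[m]\setminus\{j\}}(x_j-x_l)}.
\]

\textbf{Step 4 (Bandwidth for any encoder):}
We show that $(\sigma_f)_{f\in\cE}$ has rank at most $\beta_e$. As
in~\cite{em19}, we exhibit $\binom{d-e}{m}$ independent null vectors, and we
may assume $e\le d-m$. Choose $d-e$ independent polynomials of degree less than
$d$ on which every $\lambda_f$, $f\in\cE$, vanishes. By Step~1, their
$m$-subsets give $\binom{d-e}{m}$ independent elements $P\in\cS_m$ of the
form~\eqref{eq:alternant}. For each of them, the argument of $\lambda_f^z$ in
$\sigma_f(P)$ is the determinant with $x_1=z$, divided by
$\pm\Delta(x_2,\dots,x_m)$. This is a combination of the chosen polynomials in
$z$ with coefficients free of $z$, so $\sigma_f(P)=0$.

Since $\beta_1=\beta$, Theorems~\ref{thm:main} and~\ref{thm:multi} follow for
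this encoder. Section~\ref{sec:central} uses only helper-independent repair and
the bound $\beta_e$, so Theorem~\ref{thm:central} follows as well.
\end{proof}

\begin{remark}
Expanding $A_\cI$ along its first row gives
\[
\sigma_f(s_\cI)=(-1)^m\sum_{i\in\cI}(-1)^{\ind{\cI}{i}}\,\psi_{f,i}\,
s_{\cI\setminus\{i\}}(x_2,\dots,x_m),
\]
where $s_{\cI\setminus\{i\}}$ is the quotient $A_{\cI\setminus\{i\}}/\Delta$ in
$m-1$ variables. Up to the factor $(-1)^m$, the matrix of $\sigma_f$ is thus
the repair-encoder matrix of~\cite{em19}, so the helpers convey the same data
as in that paper.
\end{remark}

\end{document}
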